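\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Nonexistence of Positive Supersolutions of Nonlinear Biharmonic
Equations via a Mean Value Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghergu and Taliaferro found conditions, with optimal exponents, on a
continuous function $f:(0,\infty)\to(0,\infty)$ under which
\[
-\Delta^2v\ge |y|^{-\sigma}f(v)
\]
has no $C^4$ positive solution in an exterior domain of $\mathbb R^n$. We give
a short, elementary proof of their theorems which treats all dimensions
$n\ge2$ together. A mean value inequality shows that on every large sphere a
positive solution is at most a fixed multiple of its average. This reduces the
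problem to an ordinary differential inequality, although $f$ need not be
convex. The argument requires less of $f$ at infinity than the original one,
and so it also proves two conjectures of Ghergu and Taliaferro.
\end{abstract}

\section{Introduction}\label{sec1}

Motivated by the results of Armstrong and Sirakov \cite{AS} for
$-\Delta v\ge f(v)$, Ghergu and Taliaferro \cite{GT} established the two
theorems below for the inequality
\begin{equation}\label{main}
-\Delta^2v\ge |y|^{-\sigma}f(v)\quad\text{in }\mathbb R^n\setminus\Omega .
\end{equation}
Throughout, $\Omega\subset\mathbb R^n$ is compact, $\sigma$ is a real constant,
and $f:(0,\infty)\to(0,\infty)$ is continuous.

\begin{thm}[Ghergu and Taliaferro {\cite[Theorem 1.5]{GT}}]\label{GT3}
If $n\ge3$, $\sigma<2$,
\begin{equation}\label{old3}
\liminf_{s\to0^+}\frac{f(s)}{s^{1+\frac{4-\sigma}{n-2}}}>0
\quad\text{and}\quad
\lim_{s\to\infty}\frac{f(s)}{s^{-1+\frac\sigma2}}=\infty,
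\end{equation}
then no positive $C^4$ function satisfies \eqref{main}.
\end{thm}

\begin{thm}[Ghergu and Taliaferro {\cite[Theorem 1.6]{GT}}]\label{GT2}
Write $\log^i$ for the $i$-fold iterate of the logarithm. If $n=2$,
$0\le\sigma<2$, and there is an integer $k\ge2$ with
\begin{equation}\label{old2}
\liminf_{s\to\infty}\frac{f(s)}{s^{-1+\frac\sigma2}}\,
\frac{\prod_{i=2}^k\log^is}{(\log s)^{1-\frac\sigma2}}>0,
\end{equation}
then no positive $C^4$ function satisfies \eqref{main}.
\end{thm}

The case $\sigma=0$ contains the results \cite[Theorems 1.3 and 1.4]{GT} for
$-\Delta^2v\ge f(v)$.

Our purpose is to give a short proof of Theorems \ref{GT3} and \ref{GT2}. At
infinity it uses only the condition
\begin{equation}\label{infty}
\liminf_{s\to\infty}\frac{f(s)}{s^{-1+\frac\sigma2}}>0,
\end{equation}
so we obtain them in the following stronger form.

\begin{thm}\label{new3}
Let $n\ge3$ and $\sigma\le2$. If $f$ satisfies \eqref{infty} and
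\begin{equation}\label{zero}
\liminf_{s\to0^+}\frac{f(s)}{s^\lambda}>0,
\quad\text{where }\lambda=1+\frac{4-\sigma}{n-2},
\end{equation}
then no positive $C^4$ function satisfies \eqref{main}.
\end{thm}

\begin{thm}\label{new2}
Let $n=2$ and $0\le\sigma\le2$. If $f$ satisfies \eqref{infty}, then no
positive $C^4$ function satisfies \eqref{main}.
\end{thm}

\begin{rem}
Theorem \ref{new3} clearly contains Theorem \ref{GT3}. For $\sigma<2$ the
second factor in \eqref{old2} tends to zero. Hence \eqref{old2} implies
\eqref{infty}, and Theorem \ref{new2} contains Theorem \ref{GT2}. With
$\sigma=0$, Theorems \ref{new3} and \ref{new2} are the conjectures in
\cite[Remarks 3 and 5]{GT}, where they are noted to hold for radial solutions.
\end{rem}

\begin{rem}
For $\sigma<2$ the exponents in \eqref{infty} and \eqref{zero} cannot be
improved; see \cite[Remarks 1, 2, 4 and 7]{GT}.
\end{rem}

The difficulty, as explained in \cite{GT}, is that $f$ may have no convex
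minorant satisfying the same hypotheses. Jensen's inequality is then of no
direct use in passing from $v$ to its average $\bar v(r)$ over the sphere
$|y|=r$. The proof in \cite{GT}, which is the only one known to us, instead
applies the representation formula and pointwise bound of Ghergu, Moradifam and
Taliaferro \cite{GMT} to the Kelvin transform of $v$. It then estimates the
resulting potentials separately for $n\ge5$, $n=4$, $n=3$ and $n=2$.

We show that one can average after all. The function $\bar v$ is eventually
monotone. Moreover, by a mean value inequality, $v(y)$ is controlled by the
average of $v$ over a ball which has $y$ on its \emph{boundary}. Placing this
ball on the side of the sphere through $y$ where $\bar v$ is smaller gives
\begin{equation}\label{key}
v(y)\le K\,\bar v(|y|)\quad\text{for large }|y|,
\end{equation}
with $K=K(n)$. Thus $v$ is comparable to $\bar v$ on a fixed fraction of each
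large sphere, and this takes the place of Jensen's inequality. What remains is
one-variable calculus. The only fact from potential theory that we use is that
the averages of a superharmonic function over concentric balls do not increase
with the radius.

Several ingredients come from earlier work. The mean value inequality, Lemma
\ref{mean}, is a one-sided form of Pizzetti's classical formula \cite{P} for
the averages of a biharmonic function, and we claim no novelty for it. The idea
of bounding $f(v)$ from below on a set of definite measure, on which $v$ is
comparable to a single number, is taken from Armstrong and Sirakov
\cite{AS,AS2}. There the number is the infimum of $v$ over an annulus, and the
set is supplied by a weak form of the Harnack inequality for superharmonic
functions. They too handle the critical exponent through the growth of the
ratio of the solution to $|y|^{2-n}$. Finally, the radial argument in Case I of
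Section \ref{sec3} follows those in \cite[Lemmas 2.8 and 2.10]{GT}. The new
step is \eqref{key}.

\section{Preliminary results}\label{sec2}

Here we prove \eqref{key} and deduce the substitute for Jensen's inequality.
Let $A(z,\rho)$ denote the average of $v$ over the ball
$B_\rho(z)\subset\mathbb R^n$, $n\ge2$.

\begin{lem}\label{mean}
If $v$ is $C^4$ and $-\Delta^2v\ge0$ in a neighborhood of
$\overline{B_{2\rho}(z)}$, then
\begin{equation}\label{mv}
3v(z)+A(z,2\rho)\le4A(z,\rho).
\end{equation}
In particular, if also $v\ge0$, then
\begin{equation}\label{mv2}
v(z)\le\tfrac43A(z,\rho)\quad\text{and}\quad A(z,2\rho)\le4A(z,\rho).
\end{equation}
\end{lem}

\begin{proof}
Let $m(t)$ be the average of $v$ over $\partial B_t(z)$ and let $a(t)$ be the
average of $\Delta v$ over $B_t(z)$. The divergence theorem gives
$m'(t)=\frac tn a(t)$, and $a$ is nonincreasing because $\Delta v$ is
superharmonic. Hence
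\[
\frac{d}{dt}\bigl(4m(t)-m(2t)\bigr)=\frac{4t}{n}\bigl(a(t)-a(2t)\bigr)\ge0
\quad\text{for }0<t\le\rho,
\]
and so $4m(t)-m(2t)\ge3v(z)$ for these $t$. Multiplying by $n\rho^{-n}t^{n-1}$
and integrating over $(0,\rho)$ yields \eqref{mv}.
\end{proof}

Averaging over the spheres $|y|=r$, which we denote by a bar, commutes with
$\Delta$. For a radial function $g$ we will use the identities
\begin{equation}\label{radial}
(r^{n-1}g')'=r^{n-1}\Delta g
\quad\text{and}\quad
\bigl(rg'+(n-2)g\bigr)'=r\Delta g .
\end{equation}

\begin{lem}\label{average}
Let $v$ be a positive $C^4$ function with $-\Delta^2v>0$ in
$\mathbb R^n\setminus\Omega$, $n\ge2$. Put $V=\bar v$, $W=\Delta V$, and
$K=\frac{16}{3}12^n$. Then, on some interval $(R,\infty)$,
\begin{enumerate}
\item[(i)] $r^{n-1}W'$ is strictly decreasing, and $W$ and $V$ are monotone;
\item[(ii)] $v(y)\le KV(r)$ whenever $|y|=r$;
\item[(iii)] for every continuous $f:(0,\infty)\to(0,\infty)$,
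\[
\overline{f(v)}(r)\ge\frac1{2K}\min\bigl\{f(s):\tfrac12V(r)\le s\le KV(r)\bigr\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) A strictly monotone function is eventually positive or eventually negative.
Since $\Delta W<0$, the function $r^{n-1}W'$ is strictly decreasing by
\eqref{radial}. Thus $W'$ eventually has a fixed strict sign, and hence so does
$W=\Delta V$. By \eqref{radial} again, $r^{n-1}V'$ is eventually strictly
monotone, so $V'$ eventually has a fixed sign.

(ii) Let $|y|=r=4\rho$, where $\rho$ is so large that $\Omega\subset B_\rho(0)$
and $V$ is monotone on $[\rho,\infty)$. Take $z=\frac34y$ if $V$ is increasing
there, and $z=\frac54y$ if $V$ is decreasing. Then $B_\rho(z)$ lies in the
annulus $2\rho<|x|<4\rho$ in the first case, and in the annulus
$4\rho<|x|<6\rho$ in the second. In both cases $V(|x|)\le V(r)$ on the annulus,
so the integral of $v$ over it is at most $|B_{6\rho}|V(r)$. Therefore
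\[
A(z,\rho)\le6^nV(r).
\]
The closed balls of radius $2\rho$ about $y$ and $z$ do not meet $\Omega$, and
$B_\rho(y)\subset B_{2\rho}(z)$ because $|y-z|=\rho$. Using the first
inequality in \eqref{mv2} at $y$ and the second at $z$, we get
\[
v(y)\le\tfrac43A(y,\rho)\le\tfrac43\,2^nA(z,2\rho)
\le\tfrac{16}3\,2^nA(z,\rho)\le KV(r).
\]

(iii) Let $\theta$ be the fraction of the sphere $|y|=r$ on which
$v\ge\frac12V(r)$. By (ii), $V(r)\le\theta KV(r)+\frac12V(r)$, so
$\theta\ge\frac1{2K}$. On this part of the sphere
$\frac12V(r)\le v\le KV(r)$, and on the rest $f(v)>0$.
\end{proof}

\section{Proof of Theorems \ref{new3} and \ref{new2}}\label{sec3}

We prove both theorems at once. Inequalities between functions of $r$ are
understood to hold for all sufficiently large $r$. The letters $c$ and $C$
stand for positive constants independent of $r$, not necessarily the same at
each occurrence.

\begin{proof}[Proof of Theorems \ref{new3} and \ref{new2}]
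Assume that a positive $C^4$ function $v$ satisfies \eqref{main}. Let
$V=\bar v$, $W=\Delta V$, and $F=-\Delta W$. Averaging \eqref{main} and
applying Lemma \ref{average}(iii) gives
\begin{equation}\label{ode}
F(r)\ge c\,r^{-\sigma}\min\bigl\{f(s):\tfrac12V(r)\le s\le KV(r)\bigr\}.
\end{equation}
By Lemma \ref{average}(i), the limits $V(\infty)$ and $W(\infty)$ exist in
$[-\infty,\infty]$. If $W\le-c$, then \eqref{radial} gives $V'\le-cr$, which is
impossible because $V>0$. Hence
\begin{equation}\label{Wlim}
W(\infty)\ge0.
\end{equation}

\medskip
\noindent\underline{Case I.} Suppose $0<V(\infty)\le\infty$. Let $\ell(r)=1$ if
$n\ge3$ and $\ell(r)=\log r$ if $n=2$. By Lemma \ref{average}(i) we have
$W'\le Cr^{1-n}$, and so $W\le C\ell$. Integrating $(r^{n-1}V')'=r^{n-1}W$ then
gives $V'\le Cr\ell$, and therefore
\begin{equation}\label{upper}
V\le Cr^2\ell .
\end{equation}
Choose $\delta>0$ with $V\ge2\delta$. Since $f$ is positive and continuous,
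\eqref{infty} implies $f(s)\ge cs^{-1+\sigma/2}$ for all $s\ge\delta$. As
$\sigma\le2$, it follows from \eqref{ode} and \eqref{upper} that
\[
F\ge c\,r^{-\sigma}V^{-1+\sigma/2}\ge c\,r^{-2}\ell^{-1+\sigma/2}
\ge\frac{c}{r^2\log r},
\]
where for $n=2$ the last step uses $\sigma\ge0$. Thus
$\int^\infty rF\,dr=\infty$, and the second identity in \eqref{radial} shows
that $rW'+(n-2)W\to-\infty$. In particular $(r^{n-2}W)'\le-r^{n-3}$.
Integrating, we find $W(\infty)\le-\frac1{n-2}$ if $n\ge3$, and
$W(\infty)=-\infty$ if $n=2$. This contradicts \eqref{Wlim}.

\medskip
\noindent\underline{Case II.} Suppose $V(\infty)=0$. Then $V'\le0$, because $V$
is positive and monotone. Put $P=rV'+(n-2)V$, so that $P'=rW$ by
\eqref{radial}. We claim that
\begin{equation}\label{signs}
W'>0,\qquad W<0,\qquad P>0.
\end{equation}

First, no bound of the form $W\ge cr^{2-n}$ can hold, since it would give
$(r^{n-1}V')'\ge cr$ and hence $V'>0$. Together with \eqref{Wlim}, this shows
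that $W(\infty)=0$. If $W'(r_1)\le0$ at some large $r_1$, then
$W'\le-cr^{1-n}$ on $[r_1+1,\infty)$ by Lemma \ref{average}(i). This gives
\[
W(r)=\int_r^\infty-W'(t)\,dt\ge c\int_r^{2r}t^{1-n}\,dt\ge cr^{2-n},
\]
which we have just excluded. So $W'>0$, and consequently $W<W(\infty)=0$. It
follows that $P$ is strictly decreasing. If $P(r_1)\le0$ at some large $r_1$,
then $rV'\le P\le-c$ on $[r_1+1,\infty)$, which is impossible because $V>0$.
This proves \eqref{signs}.

If $n=2$, then $P=rV'\le0$ contradicts \eqref{signs}, and Theorem \ref{new2} is
proved.

Let $n\ge3$ and put $U=r^{n-2}V$. Then $U'=r^{n-3}P>0$. Since $V\to0$ and
$\sigma+(n-2)\lambda=n+2$, we obtain from \eqref{ode} and \eqref{zero} that
\[
F\ge c\,r^{-\sigma}V^\lambda=c\,r^{-n-2}U^\lambda .
\]
By \eqref{signs}, each of $r^{n-1}W'$, $-W$, and $P$ is positive and
decreasing, and any such $C^1$ function $g$ satisfies
$g(r)\ge\int_r^\infty-g'(t)\,dt$. Since $U(t)\ge U(r)$ for $t\ge r$, we get
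successively
\begin{align*}
r^{n-1}W'(r)&\ge\int_r^\infty t^{n-1}F(t)\,dt\ge c\,r^{-2}U(r)^\lambda,\\
-W(r)&\ge\int_r^\infty W'(t)\,dt\ge c\,r^{-n}U(r)^\lambda,\\
P(r)&\ge\int_r^\infty-tW(t)\,dt\ge c\,r^{2-n}U(r)^\lambda .
\end{align*}
The last line says that $U'\ge cU^\lambda/r$. As $\lambda>1$, this means
$(U^{1-\lambda})'\le-c/r$, so the positive function $U^{1-\lambda}$ tends to
$-\infty$. This contradiction proves Theorem \ref{new3}.
\end{proof}

\end{document}
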